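\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A four-point identity for the periodic mKdV equation]{A four-point identity and the existence of periodic solutions to the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Schippa's theorem on existence and a priori estimates for the real-valued periodic modified Korteweg-de Vries equation in $H^s$, $s>0$. One identity for a four-point correlation yields both an $L^4_{t,x}$-bound and the energy estimate. Neither Fourier restriction spaces nor complete integrability are used. The argument covers both signs of the nonlinearity and every $s\geq 0$.
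\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}
This note is concerned with real-valued solutions to the modified Korteweg-de Vries (mKdV) equation
\begin{equation}
\label{eq:mKdV}
\left\{\begin{array}{rl}
\partial_t u+\partial_{xxx}u&=\pm u^2\partial_x u,\quad (t,x)\in\R\times\T,\\
u(0)&=u_0,
\end{array}\right.
\end{equation}
where $\T=\R/(2\pi\Z)$. The upper sign is defocusing and the lower sign is focusing. With $\mu=\pm1/3$, the nonlinearity reads $\mu\partial_x(u^3)$.

Bourgain \cite{Bourgain} solved \eqref{eq:mKdV} locally in $H^s(\T)$ for $s\geq1/2$ and globally for $s\geq1$. Colliander et al.\ \cite{CKSTT} extended the global result to $s\geq1/2$. Local well-posedness was later obtained for $s>1/3$ by Nakanishi, Takaoka and Tsutsumi \cite{NTT}, and for $s\geq1/3$ by Molinet, Pilod and Vento \cite{MPV}.

Two methods reach lower regularities. The first is complete integrability. Kappeler and Topalov \cite{KappelerTopalov} extended the defocusing flow continuously to $L^2(\T)$. Killip, Vi\c{s}an and Zhang \cite{KVZ} derived a priori bounds for $|s|<1/2$ from a perturbation determinant. Forlano \cite{Forlano} used commuting flows to extend the flow to $H^s(\T)$, $0\leq s<1/2$, for both signs. For $s<1/6$, however, an $H^s$-function need not have an integrable cube. To see that the extended flow solves the equation in that range, \cite{Forlano} appeals to the second method.

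The second method is short-time Fourier restriction \cite{IKT}. Molinet \cite{Molinet} used it to construct weak solutions in $L^2(\T)$ which are weakly continuous in time. Schippa \cite{Schippa} combined it with a modified energy and obtained strongly continuous solutions, together with a priori estimates, for $s>0$.

As in \cite{Schippa}, where the definition is taken from Guo and Oh \cite{GuoOh}, we call $u\in C([-T,T],H^s)$ a \emph{solution} if
\begin{enumerate}
\item[(i)] $u(0)=u_0$, and \eqref{eq:mKdV} holds in the sense of distributions;
\item[(ii)] $u$ is the limit in $C([-T,T],H^s)$ of a sequence of smooth global solutions.
\end{enumerate}
Our solutions lie in $L^4_{t,x}$, so the term $\mu\partial_x(u^3)$ in (i) is the derivative of an integrable function.

Our aim is an elementary proof of the main result of \cite{Schippa}. It rests on the correlation
\begin{equation*}
\int_\T u(x)\,u(x+y_2+y_3)\,u(x+y_1+y_3)\,u(x+y_1+y_2)\,dx .
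\end{equation*}
The linear part of \eqref{eq:mKdV} acts on this function of $y$ as $3\partial_{y_1}\partial_{y_2}\partial_{y_3}$, and the derivative in the nonlinearity becomes a first order derivative in $y$. A weight $w(y_1)w(y_2)w(y_3)$ with $w$ of bounded variation absorbs all these derivatives. If $w$ is a sawtooth, the jump at the origin produces $\int u^4$ and gives a space-time bound. If $w$ is the indicator function of an interval, the corners of the cube cancel the growth of a quadratic energy. The first bound is exactly what is needed to control the error in this cancellation. We obtain the following theorem.

\begin{theorem}
\label{thm:main}
Let $s\geq0$ and $R>0$. There are $T=T(s,R)>0$ and $C=C(s)$ with the following property. For every real-valued $u_0\in H^s(\T)$ with $\|u_0\|_{L^2}\leq R$, equation \eqref{eq:mKdV} has a solution $u\in C([-T,T],H^s(\T))\cap L^4([-T,T]\times\T)$, and
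\begin{equation}
\label{eq:apriori}
\sup_{t\in[-T,T]}\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s}.
\end{equation}
\end{theorem}

For $s>0$ and $R=\|u_0\|_{H^s}$ this is \cite[Theorem~1.1]{Schippa}. The endpoint $s=0$, and the fact that $T$ depends on the datum only through its $L^2$-norm, come at no extra cost. We do not address uniqueness, continuous dependence, or the further results of \cite{Schippa} on negative regularities and related models.

The proof needs no renormalization of the equation, no case analysis of frequency interactions, no Strichartz estimate and no continuity argument. The only fact about \eqref{eq:mKdV} that we quote is global solvability for smooth data, which (ii) already presupposes.

Several ideas are borrowed. Correcting a quadratic energy by a quartic term is the device of \cite{CKSTT}. It was used for a priori bounds by Koch and Tataru \cite{KochTataru}, and for mKdV in \cite{CHT,MPV,Schippa}. Our correction has the usual multiplier. The simplification comes from writing it as an average over cubes in physical space. Space-time bounds from multi-point functionals are in the tradition of interaction Morawetz estimates; see the four-particle estimate of Colliander, Holmer, Vi\c{s}an and Zhang \cite{CHVZ} and the bilinear virial identities of Planchon and Vega \cite{PlanchonVega}. Ifrim and Tataru \cite{IfrimTataru} couple such estimates with modified energies, and Tu and Zhou \cite{TuZhou} treat mKdV on the line by a div-curl lemma. The closest antecedent of our $L^4$-bound is the a priori estimate of \cite{Molinet}, which also starts from conservation of mass alone. The majorant in Section~\ref{section:proof} is a frequency envelope in the sense of Tao \cite{Tao}, a tool also used in \cite{KochTataru,Schippa}. We are not aware of an earlier use of the above correlation for \eqref{eq:mKdV}.

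Section~\ref{section:notation} fixes notation. In Section~\ref{section:proof} the theorem is deduced from three inequalities for smooth solutions. Section~\ref{section:multilinear} contains the four-point identity and one multilinear estimate. The three inequalities are derived from these in Sections~\ref{section:spacetime} and~\ref{section:energy}.

\section{Notation and Basic Properties of the Tail Energies}
\label{section:notation}
The measure on $\T$ is normalized to have mass one. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $f=\sum_n\hat f(n)e^{inx}$, and $\|f\|_{H^s}^2=\sum_n(1+n^2)^s|\hat f(n)|^2$. For a finite measure or an integrable function $\nu$ on $\R$, we set $\hat\nu(\xi)=\int e^{-iy\xi}\,d\nu(y)$. Implicit constants are absolute unless a subscript indicates otherwise.

For every real-valued $u_0\in C^\infty(\T)$, equation \eqref{eq:mKdV} has a real-valued solution $u\in C^\infty(\R\times\T)$; see e.g.\ \cite{Bourgain}. These are the \emph{smooth solutions} below. Multiplying the equation by $u$ and integrating shows that $\|u(t)\|_2$ is constant. For a smooth solution we abbreviate
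\begin{equation*}
m=\|u_0\|_2,\qquad X(T)=\int_{-T}^T\|u(t)\|_4^4\,dt .
\end{equation*}

Fix an even function $\chi\in C^\infty(\R,[0,1])$ which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For $N>0$ let $S_N$ be the Fourier multiplier with symbol $\chi(n/N)$. It is convolution with a dilate of a fixed Schwartz function, so
\begin{equation}
\label{eq:SN}
\|S_Nf\|_p+N^{-1}\|\partial_xS_Nf\|_p\lesssim\|f\|_p,\qquad 1\leq p\leq\infty .
\end{equation}
The \emph{tail energy} at frequency $N$ is
\begin{equation*}
E_N(f)=\sum_{n\in\Z}\big(1-\chi(n/N)\big)|\hat f(n)|^2 .
\end{equation*}
Note that $\|f-S_Nf\|_2^2\leq E_N(f)$. The weight $1-\chi(n/N)$ lies between the indicator functions of $\{|n|\geq2N\}$ and $\{|n|>N\}$. Summing geometric series therefore gives, for $s>0$ and integers $J\geq0$,
\begin{align}
\label{eq:norm}
\|f\|_{H^s}^2&\sim_s\|f\|_2^2+\sum_{j\geq0}10^{2sj}E_{10^j}(f),\\
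\label{eq:tail}
\sum_{|n|\geq2\cdot10^J}(1+n^2)^s|\hat f(n)|^2&\lesssim_s\sum_{j\geq J}10^{2sj}E_{10^j}(f).
\end{align}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}
Propositions~\ref{prop:L4} and~\ref{prop:energy} below provide absolute constants $c,C_0>0$ such that every smooth solution satisfies
\begin{align}
\label{eq:A}
X(T)&\leq C_0T^{2/3}m^4,\\
\label{eq:B}
E_N(u(t))&\leq E_N(u_0)+C_0NX(T),\\
\label{eq:C}
E_N(u(t))&\leq E_N(u_0)+C_0\big(N^{-1}m^2+X(T)\big)\sup_{|t'|\leq T}E_{N/10}(u(t')),
\end{align}
whenever $N\geq1$ and $|t|\leq T\leq c(1+m)^{-6}$. We first combine them to bound all tail energies, and then pass to the limit.

Given $s\geq0$, set $\varepsilon=\frac12 10^{-2s}$ and
\begin{equation*}
\gamma_j(f)=\varepsilon^{j+1}\|f\|_2^2+\sum_{l=0}^j\varepsilon^{j-l}E_{10^l}(f),\qquad j\geq0 .
\end{equation*}

\begin{lemma}
\label{lem:envelope}
For every $R>0$ there is $T=T(s,R)\in(0,c(1+R)^{-6}]$ such that all smooth solutions with $m\leq R$ satisfy
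\begin{equation*}
e_j:=\sup_{|t|\leq T}E_{10^j}(u(t))\leq\gamma_j(u_0),\qquad j\geq0 .
\end{equation*}
\end{lemma}

\begin{proof}
Choose an integer $J\geq0$ with $C_010^{-J}R^2\leq\varepsilon/2$. By \eqref{eq:A} we have $X(T)\leq C_0T^{2/3}R^2m^2$. Hence we can choose $T$, depending only on $s$ and $R$, so that
\begin{equation*}
C_0X(T)\leq\varepsilon/2\quad\text{and}\quad C_010^JX(T)\leq\varepsilon^{J+1}m^2 .
\end{equation*}
For $j\leq J$, \eqref{eq:B} gives $e_j\leq E_{10^j}(u_0)+\varepsilon^{j+1}m^2\leq\gamma_j(u_0)$. For $j>J$, \eqref{eq:C} gives $e_j\leq E_{10^j}(u_0)+\varepsilon e_{j-1}$. Since $\gamma_j(u_0)=E_{10^j}(u_0)+\varepsilon\gamma_{j-1}(u_0)$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$ from Lemma~\ref{lem:envelope}. For integers $K\geq1$, let $u_K$ be the smooth solution with datum $\sum_{|n|\leq K}\hat u_0(n)e^{inx}$. Truncation increases neither the $L^2$-norm nor the tail energies. Therefore
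\begin{equation}
\label{eq:uniform}
\sup_{K}\sup_{|t|\leq T}E_{10^j}(u_K(t))\leq\gamma_j(u_0),\qquad j\geq0 .
\end{equation}
If $s>0$, the choice of $\varepsilon$ and \eqref{eq:norm} give
\begin{equation*}
\sum_{j\geq0}10^{2sj}\gamma_j(u_0)\leq\|u_0\|_2^2+2\sum_{l\geq0}10^{2sl}E_{10^l}(u_0)\lesssim_s\|u_0\|_{H^s}^2 .
\end{equation*}
By \eqref{eq:uniform} and \eqref{eq:norm}, each $u_K$ obeys the bound \eqref{eq:apriori}. By \eqref{eq:tail},
\begin{equation}
\label{eq:tight}
\lim_{J\to\infty}\ \sup_K\sup_{|t|\leq T}\sum_{|n|\geq2\cdot10^J}(1+n^2)^s|\hat u_K(t,n)|^2=0 .
\end{equation}
If $s=0$, then \eqref{eq:apriori} for $u_K$ follows from conservation of mass. In this case \eqref{eq:tight} follows from \eqref{eq:uniform}, because $E_{10^l}(u_0)\to0$ implies $\gamma_J(u_0)\to0$.

By \eqref{eq:A}, the sequence $(u_K)$ is bounded in $L^4([-T,T]\times\T)$. The equation gives
\begin{equation*}
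|\partial_t\hat u_K(t,n)|\leq|n|^3R+|n|\,\|u_K(t)\|_4^3,
\end{equation*}
and for fixed $n$ the right-hand side is bounded in $L^{4/3}([-T,T])$. So each Fourier coefficient is bounded and equicontinuous in time, uniformly in $K$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which every coefficient converges uniformly. By \eqref{eq:tight}, this subsequence converges in $C([-T,T],H^s)$.

The limit $u$ satisfies (ii), $u(0)=u_0$ and \eqref{eq:apriori}, and it belongs to $L^4_{t,x}$ by Fatou's lemma. Along the subsequence,
\begin{equation*}
\|u_K-u\|_{L^3_{t,x}}^3\leq\|u_K-u\|_{L^2_{t,x}}\|u_K-u\|_{L^4_{t,x}}^2\to0 .
\end{equation*}
Thus $u_K^3\to u^3$ in $L^1_{t,x}$, and $u$ solves \eqref{eq:mKdV} in the sense of distributions.
\end{proof}

\section{Multilinear estimates}
\label{section:multilinear}
For smooth functions $f_0,\dots,f_3$ on $\T$ and $y\in\R^3$, let
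\begin{equation*}
G(x,y)=f_1(x+y_2+y_3)\,f_2(x+y_1+y_3)\,f_3(x+y_1+y_2).
\end{equation*}
For a finite real measure $\nu$ on $\R$, define
\begin{equation*}
\Lambda_\nu(f_0,f_1,f_2,f_3)=\int_{\R^3}\int_\T f_0(x)G(x,y)\,dx\,d\nu(y_1)\,d\nu(y_2)\,d\nu(y_3).
\end{equation*}
We identify a function $w$ with the measure $w\,dy$. For any four-linear form $\Lambda$ we write $\Lambda(u)=\Lambda(u,u,u,u)$.

Let $\Gamma$ be the set of $(n_0,n_1,n_2,n_3)\in\Z^4$ with $n_0+n_1+n_2+n_3=0$. Put $\xi_k=n_0+n_k$ for $k=1,2,3$. We say that $\Lambda$ has \emph{multiplier} $b$ if
\begin{equation*}
\Lambda(f_0,f_1,f_2,f_3)=\sum_\Gamma b(n_0,n_1,n_2,n_3)\prod_{k=0}^3\hat f_k(n_k).
\end{equation*}
If $f_k=e^{in_kx}$ with frequencies in $\Gamma$, then $f_0G=e^{-i(y_1\xi_1+y_2\xi_2+y_3\xi_3)}$. Hence $\Lambda_\nu$ has multiplier $\hat\nu(\xi_1)\hat\nu(\xi_2)\hat\nu(\xi_3)$.

\begin{definition}
A \emph{weight of scale $h>0$} is an even or odd function $w:\R\to[-1,1]$, supported in $[-h,h]$, whose distributional derivative $w'$ is a measure of total variation at most $4$.
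\end{definition}

For such a weight, the multiplier of $\Lambda_w$ is symmetric in $n_0,\dots,n_3$. Indeed, permuting $n_1,n_2,n_3$ permutes the $\xi_k$, and exchanging $n_0$ and $n_1$ replaces $(\xi_1,\xi_2,\xi_3)$ by $(\xi_1,-\xi_3,-\xi_2)$.

\begin{lemma}
\label{lem:identity}
Let $u$ be a smooth solution. If $\Lambda$ has a bounded symmetric multiplier $b$, then
\begin{equation}
\label{eq:general}
\frac{d}{dt}\Lambda(u)=3i\sum_\Gamma\xi_1\xi_2\xi_3\,b\prod_{k=0}^3\hat u(n_k)+4\mu\Lambda(\partial_x(u^3),u,u,u).
\end{equation}
In particular, every weight $w$ satisfies the four-point identity
\begin{equation}
\label{eq:fourpoint}
\frac{d}{dt}\Lambda_w(u)=-3\Lambda_{w'}(u)+4\mu\Lambda_w(\partial_x(u^3),u,u,u).
\end{equation}
\end{lemma}

\begin{proof}
The linear part of the equation multiplies $\hat u(n)$ by $in^3$, and on $\Gamma$ we have $n_0^3+n_1^3+n_2^3+n_3^3=3\xi_1\xi_2\xi_3$. The four nonlinear contributions agree by symmetry. This proves \eqref{eq:general}. Since $\widehat{w'}(\xi)=i\xi\hat w(\xi)$, the multiplier of $\Lambda_{w'}$ is $-i\xi_1\xi_2\xi_3$ times that of $\Lambda_w$, which gives \eqref{eq:fourpoint}.
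\end{proof}

We need only one estimate. It will be applied with $(p_0,p_1,p_2,p_3)$ equal to $(2,2,2,2)$, $(1,2,4,4)$ and $(\frac43,2,2,4)$.

\begin{lemma}
\label{lem:estimate}
Let $w$ be a weight of scale $h$. Let $p_0\geq1$ and $2\leq p_1,p_2,p_3<\infty$ satisfy $\sum_{k=0}^31/p_k=2$. Then
\begin{equation*}
|\Lambda_w(f_0,f_1,f_2,f_3)|+h\,|\Lambda_w(\partial_xf_0,f_1,f_2,f_3)|\lesssim h^2(1+h)\prod_{k=0}^3\|f_k\|_{p_k}.
\end{equation*}
\end{lemma}

\begin{proof}
Set $Af(x)=\big(\frac1{4h}\int_{-2h}^{2h}|f(x+r)|^2dr\big)^{1/2}$. Fix $x$ and $|y_1|\leq h$. Apply the Cauchy--Schwarz inequality in $y_2$ to the factors $f_1$ and $f_3$, and then in $y_3$ to the factor $f_2$. This gives
\begin{equation}
\label{eq:face}
\int_{[-h,h]^2}|G(x,y)|\,dy_2\,dy_3\leq16h^2\,Af_1(x)\,Af_2(x)\,Af_3(x).
\end{equation}
The same holds if $y_2$ or $y_3$ is fixed instead of $y_1$.

Next, $2\partial_xG=(\partial_{y_1}+\partial_{y_2}+\partial_{y_3})G$. Integrating by parts in $x$ and then in $y$, we see that $2\Lambda_w(\partial_xf_0,f_1,f_2,f_3)$ is the integral of $f_0G$ against $dx$ and
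\begin{equation*}
w'\otimes w\otimes w+w\otimes w'\otimes w+w\otimes w\otimes w' .
\end{equation*}
In each of these three terms we use \eqref{eq:face}, fixing the variable that carries $w'$. For $\Lambda_w(f_0,f_1,f_2,f_3)$ we integrate \eqref{eq:face} over $|y_1|\leq h$. It follows that the left-hand side in the lemma is at most a constant times
\begin{equation}
\label{eq:reduced}
h^3\int_\T|f_0|\,Af_1\,Af_2\,Af_3\,dx .
\end{equation}

For $2\leq p<\infty$, Jensen's inequality gives $(Af(x))^p\leq\frac1{4h}\int_{-2h}^{2h}|f(x+r)|^pdr$. Hence $\|Af\|_p\leq\|f\|_p$ and $\|Af\|_\infty\lesssim(1+h^{-1})^{1/p}\|f\|_p$. By H\"older's inequality,
\begin{equation*}
\|Af\|_q\lesssim(1+h^{-1})^{1/p-1/q}\|f\|_p,\qquad p\leq q\leq\infty .
\end{equation*}
Since $\sum_{k=1}^31/p_k=2-1/p_0$, we can choose $q_k\in[p_k,\infty]$ with $\sum_{k=1}^31/q_k=1-1/p_0$. Then $\sum_{k=1}^3(1/p_k-1/q_k)=1$. H\"older's inequality with exponents $p_0,q_1,q_2,q_3$ bounds \eqref{eq:reduced} by a constant times $h^3(1+h^{-1})\prod_k\|f_k\|_{p_k}$.
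\end{proof}

\section{The space-time estimate}
\label{section:spacetime}
Here we use the four-point identity with a sawtooth weight.

\begin{proposition}
\label{prop:L4}
There is $c\in(0,1]$ such that every smooth solution satisfies $X(T)\lesssim T^{2/3}m^4$ for $0<T\leq c(1+m)^{-6}$.
\end{proposition}

\begin{proof}
Let $h=T^{1/3}\leq1$ and $w(y)=\operatorname{sgn}(y)\max(1-|y|/h,0)$. This is a weight of scale $h$, and
\begin{equation*}
w'=2\delta_0-h^{-1}1_{[-h,h]} .
\end{equation*}
Expand $\Lambda_{w'}(u)$ into eight terms. The term with three Dirac masses is $8\|u\|_4^4$. In each of the others some variable, say $y_1$, is integrated against $h^{-1}1_{[-h,h]}$, and the other two are integrated against measures of total variation $2$. For all $y_2,y_3$, two applications of the Cauchy--Schwarz inequality give
\begin{equation*}
\int_\T|u(x)u(x+y_2+y_3)|\int_{-h}^h|u(x+y_1+y_3)u(x+y_1+y_2)|\,dy_1\,dx\leq2\pi m^4 .
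\end{equation*}
Consequently,
\begin{equation*}
\Lambda_{w'}(u)=8\|u\|_4^4+O(h^{-1}m^4).
\end{equation*}
Lemma~\ref{lem:estimate} with the exponents $(2,2,2,2)$ and $(\frac43,2,2,4)$ yields
\begin{equation*}
|\Lambda_w(u)|\lesssim h^2m^4,\qquad|\Lambda_w(\partial_x(u^3),u,u,u)|\lesssim hm^2\|u\|_4^4 .
\end{equation*}
Integrating \eqref{eq:fourpoint} over $[-T,T]$, we obtain
\begin{equation*}
X(T)\lesssim(h^2+Th^{-1})\,m^4+hm^2X(T).
\end{equation*}
Now $h^2=Th^{-1}=T^{2/3}$ and $hm^2\leq c^{1/3}$. As $X(T)$ is finite, the last term is absorbed into the left-hand side when $c$ is small.
\end{proof}

\section{Energy estimates}
\label{section:energy}
It remains to prove \eqref{eq:B} and \eqref{eq:C}. The weights are now indicator functions of intervals.

\begin{proposition}
\label{prop:energy}
Let $u$ be a smooth solution, $N\geq1$ and $|t|\leq T$. Then
\begin{equation*}
|E_N(u(t))-E_N(u_0)|\lesssim\min\Big\{NX(T),\ \big(N^{-1}m^2+X(T)\big)\sup_{|t'|\leq T}E_{N/10}(u(t'))\Big\}.
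\end{equation*}
\end{proposition}

We first construct the correction term. The function $\xi\chi(\xi)$ is real, odd and Schwartz. By Fourier inversion, there is a real Schwartz function $\rho$ with
\begin{equation*}
\xi\chi(\xi)=\int_0^\infty\rho(r)\sin(2r\xi)\,dr .
\end{equation*}
For $N\geq1$, define the four-linear form
\begin{equation*}
B_N=N\int_0^\infty\rho(r)\,\Lambda_{1_{[-r/N,r/N]}}\,dr .
\end{equation*}
Its multiplier is bounded and symmetric, and it is given by
\begin{equation*}
b_N=N\int_0^\infty\rho(r)\prod_{k=1}^3\frac{2\sin(r\xi_k/N)}{\xi_k}\,dr .
\end{equation*}
This formula defines a continuous function on the whole hyperplane $n_0+\dots+n_3=0$ in $\R^4$. Applying Lemma~\ref{lem:estimate} with $h=r/N$ and integrating in $r$, we get
\begin{equation}
\label{eq:BN}
N|B_N(f_0,f_1,f_2,f_3)|+|B_N(\partial_xf_0,f_1,f_2,f_3)|\lesssim\prod_{k=0}^3\|f_k\|_{p_k}
\end{equation}
for all exponents allowed in that lemma.

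\begin{lemma}
\label{lem:multiplier}
We have
\begin{equation}
\label{eq:multiplier}
\xi_1\xi_2\xi_3\,b_N=-2\sum_{k=0}^3n_k\chi(n_k/N).
\end{equation}
Moreover, $b_N=0$ whenever $\max_k|n_k|\leq N$.
\end{lemma}

\begin{proof}
Observe that $\xi_1+\xi_2+\xi_3=2n_0$, and that changing the sign of $\xi_k$ in this sum gives $-2n_k$. The product-to-sum formula for three sines therefore reads
\begin{equation*}
4\sin(h\xi_1)\sin(h\xi_2)\sin(h\xi_3)=-\sum_{k=0}^3\sin(2hn_k).
\end{equation*}
Taking $h=r/N$ and integrating against $2N\rho(r)\,dr$ gives \eqref{eq:multiplier}, also for real $n_k$. On the part of the hyperplane where $\max_k|n_k|\leq N$, the right-hand side of \eqref{eq:multiplier} equals $-2\sum_kn_k=0$. So $b_N$ vanishes on the dense subset of this part where $\xi_1\xi_2\xi_3\neq0$, and by continuity on all of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
We have $E_N(u)=m^2-\int_\T uS_Nu\,dx$. The linear flow preserves $E_N$, so
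\begin{equation}
\label{eq:flux}
\frac{d}{dt}E_N(u)=2\mu\int_\T u^3\,\partial_xS_Nu\,dx .
\end{equation}
By H\"older's inequality and \eqref{eq:SN}, the right-hand side is $O(N\|u\|_4^4)$. This proves the first bound.

For the second bound, we symmetrize \eqref{eq:flux} and use \eqref{eq:multiplier}:
\begin{equation*}
\frac{d}{dt}E_N(u)=\frac{i\mu}2\sum_\Gamma\Big(\sum_{k=0}^3n_k\chi(n_k/N)\Big)\prod_{k=0}^3\hat u(n_k)
=-\frac{i\mu}4\sum_\Gamma\xi_1\xi_2\xi_3\,b_N\prod_{k=0}^3\hat u(n_k).
\end{equation*}
Adding $\mu/12$ times \eqref{eq:general} for $\Lambda=B_N$ cancels the quartic terms and leaves
\begin{equation}
\label{eq:modified}
\frac{d}{dt}\Big(E_N(u)+\frac\mu{12}B_N(u)\Big)=\frac{\mu^2}3B_N(\partial_x(u^3),u,u,u).
\end{equation}

Split $u=v+z$ with $v=S_{N/10}u$. The frequencies of $v$ are at most $N/5$ in modulus, and
\begin{equation*}
\|z\|_2^2\leq E_{N/10}(u),\qquad\|v\|_p+\|z\|_p\lesssim\|u\|_p .
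\end{equation*}
Suppose that the frequencies of $f$ are at most $3N/5$ in modulus, and let $g$ be any smooth function. Only frequencies of $g$ of modulus at most $3N/5+2N/5=N$ can contribute to $B_N(f,g,v,v)$. By Lemma~\ref{lem:multiplier},
\begin{equation}
\label{eq:vanishing}
B_N(f,g,v,v)=0 .
\end{equation}
Taking $f=v$ and using symmetry, we see that $B_N(g,v,v,v)=0$. Expanding the last three arguments then gives
\begin{equation*}
B_N(g,u,u,u)=3B_N(g,z,v,v)+B_N(g,z,z,3v+z).
\end{equation*}
We apply this to $g=u$ and to $g=\partial_x(u^3)$. In the first term on the right, \eqref{eq:vanishing} allows us to subtract $v$ and $\partial_x(v^3)$, respectively, from $g$:
\begin{align*}
B_N(u)&=3B_N(z,z,v,v)+B_N(u,z,z,3v+z),\\
B_N(\partial_x(u^3),u,u,u)&=3B_N(\partial_x(u^3-v^3),z,v,v)+B_N(\partial_x(u^3),z,z,3v+z).
\end{align*}
Since $u^3-v^3=z(u^2+uv+v^2)$, every term now contains two factors $z$. We use \eqref{eq:BN} with the exponents $(2,2,2,2)$ in the first line, and with $(1,2,4,4)$ and $(\frac43,2,2,4)$ in the second. Together with $\|u^3-v^3\|_1\lesssim\|z\|_2\|u\|_4^2$, this yields
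\begin{equation*}
|B_N(u)|\lesssim N^{-1}m^2E_{N/10}(u),\qquad
|B_N(\partial_x(u^3),u,u,u)|\lesssim\|u\|_4^4\,E_{N/10}(u).
\end{equation*}
Integrating \eqref{eq:modified} from $0$ to $t$ gives the second bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{CHT}
M.~Christ, J.~Holmer and D.~Tataru, \emph{Low regularity a priori bounds for the modified Korteweg-de Vries equation}, Lib. Math. (N.S.) \textbf{32} (2012), 51--75.

\bibitem{CHVZ}
J.~Colliander, J.~Holmer, M.~Vi\c{s}an and X.~Zhang, \emph{Global existence and scattering for rough solutions to generalized nonlinear Schr\"odinger equations on $\R$}, Commun. Pure Appl. Anal. \textbf{7} (2008), 467--489.

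\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{Forlano}
J.~Forlano, \emph{A remark on the well-posedness of the modified KdV equation in $L^2$}, arXiv:2205.13110.

\bibitem{GuoOh}
Z.~Guo and T.~Oh, \emph{Non-existence of solutions for the periodic cubic NLS below $L^2$}, Int. Math. Res. Not. IMRN (2018), 1656--1729.

\bibitem{IfrimTataru}
M.~Ifrim and D.~Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi \textbf{11} (2023), e31.

\bibitem{IKT}
A.~D.~Ionescu, C.~E.~Kenig and D.~Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{KappelerTopalov}
T.~Kappeler and P.~Topalov, \emph{Global well-posedness of mKdV in $L^2(\T,\R)$}, Comm. Partial Differential Equations \textbf{30} (2005), 435--449.

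\bibitem{KVZ}
R.~Killip, M.~Vi\c{s}an and X.~Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

\bibitem{KochTataru}
H.~Koch and D.~Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm053.

\bibitem{Molinet}
L.~Molinet, \emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus}, Adv. Math. \textbf{230} (2012), 1895--1930.

\bibitem{MPV}
L.~Molinet, D.~Pilod and S.~Vento, \emph{On unconditional well-posedness for the periodic modified Korteweg--de Vries equation}, J. Math. Soc. Japan \textbf{71} (2019), 147--201.

\bibitem{NTT}
K.~Nakanishi, H.~Takaoka and Y.~Tsutsumi, \emph{Local well-posedness in low regularity of the mKdV equation with periodic boundary condition}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 1635--1654.

\bibitem{PlanchonVega}
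F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{Schippa}
R.~Schippa, \emph{On the existence of periodic solutions to the modified Korteweg-de Vries equation below $H^{1/2}(\T)$}, arXiv:1711.09720.

\bibitem{Tao}
T.~Tao, \emph{Global regularity of wave maps. II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

\bibitem{TuZhou}
L.~Tu and Y.~Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\end{thebibliography}

\end{document}
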